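\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\HH{\mathcal{H}}
\def\LL{\mathcal{L}}
\def\eps{\varepsilon}
\def\lr{\leftrightarrow}
\def\nlr{\nleftrightarrow}
\def\Var{\mathrm{Var}}
\def\Cov{\mathrm{Cov}}

\title[A universal noise sensitivity exponent]{Noise sensitivity of continuum percolation in every dimension, with a universal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the critical Poisson Boolean model is noise sensitive in every dimension $d\ge2$, answering a question of Ahlberg, Broman, Griffiths and Morris. Moreover, its noise sensitivity exponent is at least an absolute constant, which depends neither on the dimension nor on the law of the grains. The grains may be any random bodies that lie between two fixed balls and whose law has one rotational symmetry of order at least three. The bound holds for all functions of the large clusters, and for all intensities up to the critical one. The main tool is a continuum version of a path comparison inequality of Feng. We prove it by an entropy argument, which removes the dependence on the local geometry.
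\end{abstract}

\maketitle

\section{Introduction}

In 1999, Benjamini, Kalai and Schramm~\cite{BKS} discovered that crossings in critical planar percolation are \emph{noise sensitive}: after a small proportion of the edges has been resampled, the old configuration says almost nothing about whether a large square is crossed. Schramm and Steif~\cite{SS} showed that this proportion may be polynomially small, and Garban, Pete and Schramm~\cite{GPS} found the exact threshold.

Ahlberg, Broman, Griffiths and Morris~\cite{ABGM} carried the theory to the continuum. They proved that the critical Gilbert disc model is noise sensitive, with a positive exponent. They also conjectured the same for other shapes, and asked what happens in $d$ dimensions. In the plane, Last, Peccati and Yogeshwaran~\cite{LPY} extended the theorem to random radii with a moment of order greater than two, using the estimates of~\cite{ATT}. Bhattacharjee, Peccati and Yogeshwaran~\cite{BPY} located the level of noise at which crossings by unit discs cease to be stable. For $d\ge3$, the problem was reduced in~\cite{LPY} to the decay of the critical one-arm probability. Here we answer the question in all dimensions, with a single exponent for the following class of models.

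\begin{defn}[Admissible laws]\label{def:adm}
Let $d\ge2$. The law $\mu$ of a random compact connected set $S\subset\RR^d$ is \emph{admissible} if
\begin{itemize}
\item[$(a)$] $B(0,a)\subset S\subset B(0,b)$ almost surely, for some constants $0<a\le b$;
\item[$(b)$] $\mu$ is invariant under an orthogonal map that acts on the plane of the first two coordinates as a rotation, through an angle other than $0^\circ$ and $180^\circ$.
\end{itemize}
\end{defn}

Examples include balls with radii bounded away from $0$ and $\infty$, cubes, suitably placed regular simplices, and all isotropic laws satisfying~$(a)$. No reflection symmetry is required.

Let $\eta$ be a Poisson process of pairs $(z,S)$ with intensity $\lambda\,dz\otimes\mu$. We identify such a pair with the \emph{grain} $z+S$, and call $z$ its \emph{centre}. A \emph{chain} is a sequence of grains in which consecutive grains meet, and a \emph{cluster} is a maximal set of grains joined by chains. The model \emph{percolates} if it has an infinite cluster, and $\lambda_c\in(0,\infty)$ denotes the critical intensity. To obtain $\eta^\eps$, delete each grain of $\eta$ with probability $\eps$ and add an independent process of intensity $\eps\lambda$.

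\begin{defn}[Large clusters]
The \emph{width} of a cluster is the length of its projection onto the first coordinate axis. We write $\LL_N(\eta)$ for the set of grains that belong to clusters of width at least $N$.
\end{defn}

Our main result bounds all functions of the large clusters at once.

\begin{thm}\label{main}
There is an absolute constant $\alpha>0$ with the following property. For every $d\ge2$ and every admissible $\mu$, there exists $C$ such that
$$\Cov\big(F(\eta),F(\eta^\eps)\big)\le C\eps^{-2}N^{-\alpha}\,\Var\big(F(\eta)\big)$$
for all $\lambda\le\lambda_c$, $N\ge1$ and $\eps\in(0,1]$, and every square-integrable $F(\eta)$ that is a function of $\LL_N(\eta)$.
\end{thm}

The range of intensities is best possible, as we explain at the end of Section~\ref{sec:main}. Let $f_N$ be the indicator of the event that the union of the grains contains a left--right crossing of $[0,N]^d$. Since $f_N$ is a function of $\LL_N$, we obtain the following answer to~\cite[Question~1]{ABGM}.

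\begin{cor}\label{cross}
For every $d\ge2$ and every admissible $\mu$,
$$\sup_{\lambda\le\lambda_c}\Cov\big(f_N(\eta),f_N(\eta^{\eps_N})\big)\to0\qquad\text{whenever }\eps_NN^{\alpha/2}\to\infty.$$
In particular, the Gilbert model is noise sensitive at criticality in every dimension, with exponent at least $\alpha/2$.
\end{cor}

In high dimensions the critical crossing probability is expected to tend to one. The normalization by the variance, and the uniformity in $\lambda$, keep the statements meaningful in that case.

The percolation input is a one-arm estimate. Write $|z|$ for the Euclidean norm of $(z_1,z_2)$, so that $|z-z'|$ is a \emph{projected} distance. Let $\A(z,t)$ be the event that there is a chain whose first grain covers $z$ and whose last grain has its centre at projected distance at least $t$ from $z$. Set $\pi_\lambda(t)=\P(\A(0,t))$ for $t\ge1$, and $\pi_\lambda(t)=1$ for $t<1$.

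\begin{thm}\label{arm}
There is an absolute constant $\alpha\in(0,1/4]$ such that, for every $d\ge2$ and every admissible $\mu$, we have $\sup_{t\ge1}t^\alpha\pi_{\lambda_c}(t)<\infty$.
\end{thm}

This theorem builds on recent progress for lattices. Kozma and Nitzan~\cite{KN} reduced the absence of critical percolation on $\ZZ^d$ to an inequality on finite graphs, which was proved in 2026~\cite{Leder,OpenAI}. Wu and Yang~\cite{WY} gave another proof of that absence. The work closest to ours is that of Feng~\cite{Feng}, who proved polynomial one-arm decay for bond percolation on $\ZZ^d$, with an exponent depending on $d$. (Feng reports that Demin has claimed the same result by a similar strategy.) We take three ideas from~\cite{Feng}: comparing a cluster with a fixed path, the way of choosing a random open path, and a second moment argument at scales where the one-arm probability is almost constant.

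Feng's inequality uses the fact that an edge has two endpoints, whereas a grain can join many clusters at once. Our main new step, Theorem~\ref{compare}, is a comparison for grains in which the essential constant does not depend on how many. We also control only two of the $d$ coordinates in the renormalization. Together, these make $\alpha$ absolute. Its value is effective but extremely small, and we do not determine the true threshold.

Section~\ref{sec:overview} states the three ingredients of the proof. The comparison theorem is proved in Section~\ref{sec:compare}, and a finite-size criterion in Section~\ref{sec:slow}. In Section~\ref{sec:main} we deduce Theorems~\ref{arm} and~\ref{main}, and in Section~\ref{sec:open} we list what remains open.

\section{Further results, and an outline of the proof}\label{sec:overview}

From now on $d$ and $\mu$ are fixed, and we rescale so that $b=1/2$.

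\subsection{Comparison with fixed routes}

Tile $\RR^d$ by half-open cubes of side $h=a/\sqrt d$, called \emph{cells}. A grain \emph{lies in} the cell that contains its centre. Two cells \emph{touch} if their closures meet, and a \emph{step} is a move between touching cells. Distinct cells at Euclidean distance at most $1$ are \emph{neighbours}. Fix $\Delta$ such that neighbours are at most $\Delta$ steps apart. We shall use two facts repeatedly:
\begin{itemize}
\item a grain covers its cell, and meets every grain lying in the same cell or in a touching one;
\item grains that meet lie in the same cell or in neighbouring ones.
\end{itemize}
A \emph{route} is a finite sequence of cells in which consecutive cells are neighbours. For sets of cells, we write $X\lr Y$ if some chain starts with a grain lying in $X$ and ends with a grain lying in $Y$. We add ``in $W$'' if all its grains lie in $W$.

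\begin{thm}\label{compare}
For every $\kappa\in(0,1)$ there exist $\delta>0$ and $R,M\in\mathbb N$ such that the following holds for all $\lambda\in[\lambda_c/2,\lambda_c]$.

Let $o$ be a cell, let $A\not\ni o$ and $T\subset W$ be sets of cells, and let $W^+$ be the set of cells within $R$ steps of $W$. Consider a configuration that is Poisson in $W^+$, and is fixed and locally finite outside $W^+$. Suppose that for every route $\gamma$ from $o$ to $A$, with probability greater than $1-\delta$, at least $M$ cells of $\gamma$ have their centres covered by grains joined to $T$ in $W$. Then
$$\P(o\lr A,\ o\nlr T)\le\kappa.$$
If the model does not percolate at $\lambda_c$, then $\delta$ can be chosen to depend on $\kappa$ alone.
\end{thm}

To prove this, we find an open path from $o$ to $A$ by depth-first search, and bound the information that this path carries about the cluster of $T$. Far from the path, a grain rarely touches two of its side branches, and the bound is absolute. Near the path the bound depends on the model, but this only affects $M$.

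\subsection{Slow scales}

Say that an integer $r$ is \emph{$(s,K)$-slow} at $\lambda$ if
\begin{equation}\label{slow}
\pi_\lambda(Kr)\ge(1-s)\pi_\lambda(r)\quad\text{and}\quad\pi_\lambda(t)\le2(r/t)^{1/4}\pi_\lambda(r)\ \text{ for }1\le t\le r.
\end{equation}

\begin{prop}\label{criterion}
There exist $s\in(0,1/4]$, an integer $K\ge4$, and $r_0$ such that, if $\lambda\in[\lambda_c/2,\lambda_c]$ and some $r\ge r_0$ is $(s,K)$-slow at $\lambda$, then the model percolates at $\lambda$. If the model does not percolate at $\lambda_c$, then $s$ and $K$ can be taken to be absolute constants.
\end{prop}

We apply this twice. The first application rules out percolation at $\lambda_c$. The second, now with absolute constants, gives Theorem~\ref{arm}.

\subsection{From arms to noise}

The last ingredient is an instance of the method of Schramm and Steif~\cite{SS}, in the Poisson form developed in~\cite{LPY}.

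\begin{prop}\label{reveal}
There exists $C=C(d,\mu)$ such that, for all $\lambda>0$, $N\ge1$ and $\eps\in(0,1]$, every square-integrable function $F(\eta)$ of $\LL_N(\eta)$ satisfies
$$\Cov\big(F(\eta),F(\eta^\eps)\big)\le\frac{C}{\eps^2N}\int_0^N\pi_\lambda(t)\,dt\cdot\Var\big(F(\eta)\big).$$
\end{prop}

\section{The comparison theorem}\label{sec:compare}

In this section we prove Theorem~\ref{compare}. Let $q(t)$ be the probability, at $\lambda_c$, that some chain starts within $\Delta$ steps of a given cell and ends at least $t$ steps from it. If there is no percolation at $\lambda_c$, then $q(t)\to0$. In that case choose $R\ge3\Delta$ with $q(R-\Delta)<1/2$. Otherwise take $R=3\Delta$.

\subsection{Reduction to a finite model}

It suffices to bound the probability of
$$\mathcal E=\{o\lr A\text{ in }V\}\cap\{o\nlr T\}$$
for each finite set of cells $V\ni o$. The routes in $V$ form finitely many sets of cells. Hence the hypothesis remains true for these routes when $W$ is replaced by a large finite subset, and $T$ by its intersection with that subset. Condition on the grains outside the new $W^+$, and delete those outside $V\cup W^+$. These changes can only enlarge $\mathcal E$.

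Next, partition the set of possible grains lying in $W^+$ into finitely many measurable sets, called \emph{sites}, each confined to one cell. We may require that the site of a grain determines which cell centres it covers and which fixed grains it meets. Measurable sets of pairs can be approximated by finite unions of rectangles. So we may also require that, apart from a set of pairs of arbitrarily small measure, the sites of two grains determine whether they meet. This defines an adjacency relation on sites, for which the two facts of Section~\ref{sec:overview} still hold.

A site $x$ of intensity $m_x$ is \emph{open} if it contains a grain, which happens with probability $p_x=1-e^{-m_x}$. We take the sites so small that $p_x\le1/2$. Each fixed grain is a site that is always open. For a fine partition, the graph of open sites agrees with the graph of grains with probability arbitrarily close to one. The hypothesis, and the bounds on $q$ that we use, are strict inequalities for finitely many events, so they survive. It is therefore enough to work in this finite model. We denote its configuration by $\omega$, and the set of open sites joined to $o$ by $\C$.

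\subsection{A depth-first search}

Form a graph on $V$ with an edge between each pair of neighbours. An edge is open if the two cells contain adjacent open sites. Following~\cite{Feng}, replace each cell $c$ by a path $\tau_c$ of permanently open edges, with one vertex, called a \emph{port}, for each edge at $c$. All degrees are now at most three. The vertices of $\tau_c$ with $c\in A$ are \emph{terminal}.

Run a depth-first search along open edges, starting at an end of $\tau_o$ and stopping at the first terminal vertex. At each new vertex there are at most two edges to try, and an independent fair coin decides their order. On first entering $\tau_c$, the search reveals all the sites of $c$. To test an edge from a visited cell $c'$ to an unvisited cell $c$, it reveals the sites of $c$ that are adjacent to an open site of $c'$. Let $\G$ be the $\sigma$-field generated by the coins and by everything revealed.

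The search succeeds exactly when $o\lr A$ in $V$. It then returns a self-avoiding open path $\Gamma=(y_0,\dots,y_l)$. Let $\gamma$ be the route of cells that $\Gamma$ passes through. Each of these cells contains a site of $\C$.

Delete the edges of $\Gamma$ from the open graph. A \emph{branch} is a component of what remains that contains some $y_i$ and no terminal vertex. Its \emph{root} is the last $y_i$ that it contains. Each $y_i$ with $i<l$ has at most one edge off $\Gamma$, and we call $y_i$ \emph{early} if its coin puts this edge first. (If there is no such edge, let the coin decide anyway.) A branch is \emph{searched} if its root is early.

For a site $x$ in a cell $c\in V\setminus\gamma$, let $N(x)$ consist of $\tau_c$ and, for each other cell of $V$ that contains an open site adjacent to $x$, its port facing $c$. If $c\notin V$, let $N(x)=\emptyset$. Let $k(x)$ be the number of branches that meet $N(x)$. Since $\tau_c$ lies in one component,
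$$k(x)\le D:=(2\Delta+1)^d.$$
If $k(x)\ge1$ and $x\notin\C$, then $x$ is adjacent to a site of $\C$. A site outside $\gamma$ is \emph{blocked} if $N(x)$ meets a searched branch, and \emph{free} otherwise.

\begin{lemma}\label{dfs}
On the event that the search succeeds, the following hold.
\begin{itemize}
\item[$(i)$] Given $(\omega,\Gamma)$, the branches are searched independently, each with probability $1/2$. The visited vertices are those of $\Gamma$ and of the searched branches.
\item[$(ii)$] The $\sigma$-field $\G$ determines which sites are free, and the states of all other sites. Given $\G$, the free sites are independent and have their original laws. Every open site in an unvisited cell is free.
\end{itemize}
\end{lemma}

\begin{proof}
Fix an open self-avoiding path $(y_0,\dots,y_l)$ from the starting vertex, in which only $y_l$ is terminal, and consider the components left when its edges are deleted. In these components each $y_i$ with $i<l$ has degree at most one.

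Suppose that the search has followed the path up to an early vertex $y_i$, having strayed only into components with no terminal vertex and no $y_j$ with $j\ge i$. If the component of $y_i$ contains a terminal vertex or a later $y_j$, then the side edge of $y_i$ leads to a terminal vertex through unvisited vertices. The search then ends without returning to $y_i$. Otherwise it visits the whole component and returns.

By induction, $\Gamma$ is the given path if and only if every early $y_i$ is the root of a branch. This condition puts no constraint on the coins at the roots, which proves~$(i)$.

For $(ii)$, note that the search finds the searched branches and reveals all visited cells, so it determines the blocked sites. A site in an unvisited cell is revealed exactly when it is adjacent to an open site of a cell whose port facing it has been tested. Such ports are those in searched branches. Hence the revealed sites are exactly the sites that are not free, and those in unvisited cells are closed. The rest of $(ii)$ holds because the search chooses each query using only the coins and earlier answers.
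\end{proof}

\subsection{The entropy of the target's cluster}

Let $\Phi=\P(\mathcal E)>0$, and let $\nu$ be the law of $\omega$ and the coins conditioned on $\mathcal E$. Under $\nu$, the route $\gamma$ avoids $T$. Call a cell \emph{near} if it is within $R$ steps of $\gamma$, and \emph{far} otherwise.

Given $\Gamma$, we explore from $T$ in two phases. In the first, as long as some unexamined site in a far cell of $W$ lies in $T$ or is adjacent to an examined open site, we examine the first such site in a fixed order. In the second, we do the same with all the sites of $W^+\setminus\gamma$. Let $x_t$ be the $t$th site examined, let $p_t=p_{x_t}$, and let $\F_t$ be generated by $\Gamma$ and the first $t$ answers.

We compare $\nu$ with the measure $\P'$ under which $\Gamma$ has the same law, but the exploration is run in an independent copy of $\omega$. Let $H_1$ be the relative entropy of $\nu$ with respect to $\P'$ for $\Gamma$ and the first phase. Let $H_2\ge H_1$ be the same for $\Gamma$ and both phases. Relative entropy along an exploration was used to bound arm probabilities in~\cite{DM}. The way we treat sites touching two branches was suggested by the separation inequality of~\cite{WY}.

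\begin{lemma}\label{entropy}
We have $H_2\le4^{D+1}\log(1/\Phi)$. If $q(R-\Delta)<1/2$, then also $H_1\le36\log(1/\Phi)$.
\end{lemma}

\begin{proof}
Call $x_t$ a \emph{contact} if it is adjacent to a site of $\C$. On $\mathcal E$, contacts are closed and every blocked $x_t$ is a contact. Put
\begin{gather*}
u_t=\nu(x_t\text{ is a contact}\mid\G,\F_{t-1}),\qquad v_t=\nu(x_t\text{ is a contact}\mid\F_{t-1}),\\
\tilde v_t=\nu(x_t\text{ is a free contact}\mid\F_{t-1}).
\end{gather*}

Suppose that $x_t$ is free. Under $\P$, given $\G$ and $\F_{t-1}$, it is open with probability $p_t$, independently of all other sites. If it is not a contact, its state has no effect on $\mathcal E$. Therefore
$$\nu(x_t\text{ open}\mid\G,\F_{t-1})=p_t(1-u_t).$$
This also holds if $x_t$ is blocked, as both sides then vanish. Averaging gives $\nu(x_t\text{ open}\mid\F_{t-1})=p_t(1-v_t)$.

For $p\le1/2$ and $u\in[0,1]$, the relative entropy of $\mathrm{Ber}(p(1-u))$ with respect to $\mathrm{Ber}(p)$ lies between $pu^2/2$ and $2pu^2$. The relative entropy of $\nu$ with respect to $\P$ is $\log(1/\Phi)$. Reveal $\G$ and then the answers one at a time. The chain rule and Jensen's inequality give
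\begin{equation}\label{lower}
\log(1/\Phi)\ge\frac12\E_\nu\sum_tp_t\mathbf 1_{\{x_t\text{ free}\}}u_t^2\ge\frac12\E_\nu\sum_tp_t\tilde v_t^{\,2}.
\end{equation}
The chain rule also gives
\begin{equation}\label{upper}
H_j\le2\,\E_\nu\sum_{t\text{ in the first }j\text{ phases}}p_tv_t^2\qquad(j=1,2).
\end{equation}

It remains to compare $v_t$ with $\tilde v_t$. The event $\mathcal E$, the exploration and the contacts are determined by $(\omega,\Gamma)$. Given these, $x_t$ is free with probability $2^{-k(x_t)}$, by Lemma~\ref{dfs}$(i)$. Hence $v_t\le2^D\tilde v_t$, and the first claim follows.

Now let $x_t$ be far, and put $w_t=\nu(x_t\text{ is blocked}\mid\F_{t-1})$, so that $v_t=\tilde v_t+w_t$. Let $Y$ be the event that an unsearched branch meets $N(x_t)$. Given $(\omega,\Gamma)$ with $k(x_t)\ge1$, it is equally likely that all of these branches are searched and that none is. In the second case $x_t$ is a free contact. Thus
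\begin{equation}\label{split}
w_t\le\tilde v_t+\nu(x_t\text{ is blocked},\ Y\mid\F_{t-1}).
\end{equation}

On $Y$, follow the unsearched branch from $N(x_t)$ until just before it enters a cell of $\gamma$. This produces a chain of open sites in unvisited cells, which starts within $\Delta$ steps of $x_t$ and goes at least $R-\Delta$ steps from it. Stopped when it first does so, the chain stays in $W^+$. Its sites are free, by Lemma~\ref{dfs}$(ii)$. On $\mathcal E$ they are also unexamined, because they belong to $\C$.

Given $\G$ and $\F_{t-1}$, the free unexamined sites are independent under $\P$. The existence of such a chain is increasing in them, and $\mathcal E$ is decreasing. By Harris's inequality, $\nu(Y\mid\G,\F_{t-1})\le1/2$. Being blocked is determined by $\G$ and $\F_{t-1}$, so \eqref{split} yields $w_t\le\tilde v_t+w_t/2$. Hence $v_t\le3\tilde v_t$ throughout the first phase, and the second claim follows from \eqref{lower} and~\eqref{upper}.
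\end{proof}

\subsection{Proof of Theorem~\ref{compare}}

Suppose that $\Phi>\kappa$. Call a site \emph{exposed} if it is in a near cell of $W$, and either lies in $T$ or is adjacent to an open site found in the first phase. No exposed site lies in $\gamma$. Let $\Lambda$ be the total intensity of the exposed sites. For a constant $L$ to be chosen, define
$$E_1=\{\Lambda\le L\},\qquad E_2=\{\Lambda>L\text{ and no open site is found in a cell touching }\gamma\}.$$
An open site in a cell touching $\gamma$ belongs to $\C$, so $\nu(E_1\cup E_2)=1$.

\medskip
\noindent\textbf{Claim:} $\P'(E_2)\le e^{-c_0L}$, where $c_0=c_0(d,\mu,R)>0$.

\medskip
Indeed, condition on $\Gamma$ and the first phase, which leaves the near cells unexamined. Let $c$ be a cell whose exposed sites have intensity $\Lambda_c>0$. Take a shortest sequence of steps from $c$ to $\gamma$, and stop it at the first cell that touches $\gamma$. It consists of at most $R$ near cells of $W^+\setminus\gamma$.

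With probability at least $c_1\Lambda_c$, where $c_1=c_1(d,\mu,R)>0$, an exposed site of $c$ is open and each later cell of the sequence contains an open site. The second phase then finds an open site in a cell touching $\gamma$. These events are independent for cells whose indices are congruent modulo $2R+1$ in each coordinate. Some congruence class carries intensity at least $\Lambda/(2R+1)^d$, and the claim follows.

\medskip
If $H$ is the relative entropy on a $\sigma$-field containing an event $E$, then $\nu(E)\log(1/\P'(E))\le H+1$. Therefore
\begin{equation}\label{contra}
1\le\frac{H_1+1}{\log(1/\P'(E_1))}+\frac{H_2+1}{c_0L}.
\end{equation}
By Lemma~\ref{entropy}, we can fix $L=L(\kappa,d,\mu)$ so that the second term is less than $1/2$. We shall choose $\delta$ and $M$ so that the first term is also less than $1/2$, which is a contradiction.

In general, take $M=1$. If no exposed site is open, then only far sites are joined to $T$ in $W$, and these cover no centre of a cell of $\gamma$. The hypothesis gives $e^{-L}\P'(E_1)\le\delta$. Since $H_1\le H_2$, any sufficiently small $\delta=\delta(\kappa,d,\mu)$ works.

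Now suppose that there is no percolation at $\lambda_c$. Choose $\delta=\delta(\kappa)$ such that
$$\log(1/(3\delta))>2\big(36\log(1/\kappa)+1\big).$$
Then choose $t$ with $Lq(t)<\delta$, and $M>(L/\delta)(2t+2\Delta+1)^d$. Condition on a first phase with $\Lambda\le L$. Every near site joined to $T$ in $W$ is joined to an open exposed site by a chain of unexamined sites.

By Markov's inequality, the probability that more than $L/\delta$ exposed sites are open is at most $\delta$. The probability that one of them starts a chain of unexamined sites in $W$ going $t$ steps or more is also at most $\delta$. If neither happens, fewer than $M$ centres of cells of $\gamma$ are covered by sites joined to $T$ in $W$. The hypothesis now gives $\P'(E_1)\le3\delta$. By Lemma~\ref{entropy}, the first term of \eqref{contra} is less than $1/2$, as required.\qed

\section{A slow scale forces percolation}\label{sec:slow}

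In this section we prove Proposition~\ref{criterion}. All distances here are projected distances, and $\pi=\pi_\lambda$.

We choose the constants in the following order. Let $\beta>0$ be a small absolute constant, to be fixed in the contour argument below, and let $\kappa=\beta^2/320$. Let $\delta$, $R$ and $M$ be given by Theorem~\ref{compare}. Choose an integer $J$, and then $s\in(0,1/4]$, so that $\sigma=(2s)^{1/36}$ satisfies
\begin{equation}\label{constants}
(1-10^{-6})^J+288J\sigma<\delta\qquad\text{and}\qquad\sigma\le\beta.
\end{equation}
Set $K=2800J$. Note that $s$ and $K$ are absolute if $\delta$ is.

Let $r\ge r_0$ be $(s,K)$-slow, and put $\ell=400Jr$, so that $Kr=7\ell$. By \eqref{slow},
$$r\pi(r)\ge r^{3/4}\pi_{\lambda_c/2}(1)/2.$$
So we can choose $r_0$, independently of $\lambda$, such that $r\pi(r)\ge288M$ and $\ell\ge R$.

\subsection{Arms from a fixed route}

Let $\HH_z$ be generated by the grains with centres at distance less than $r+1$ from $z$. It determines $\A(z,r)$. For an arc $I$ of directions in the plane, let $\A(z,t,I)$ be the event that $\A(z,t)$ is realized by a chain in which only the last centre is at distance at least $t$ from $z$, and the direction of that centre from $z$ lies in $I$. Say that $z$ is \emph{$(t,I)$-promising} if $\A(z,r)$ occurs and
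$$\P\big(\A(z,t,I)\mid\HH_z\big)\ge1-\sigma.$$

\begin{lemma}\label{promise}
For every $t\in[r,7\ell]$ and every direction $u$, there is an arc $I$ of $10^\circ$, lying within $65^\circ$ of $u$, such that each $z$ is $(t,I)$-promising with probability at least $\pi(r)/72$.
\end{lemma}

\begin{proof}
By \eqref{slow}, $\P(\A(z,r)\setminus\A(z,t))\le s\pi(r)$. So with probability at least $\pi(r)/2$, the event $\A(z,r)$ occurs and $\P(\A(z,t)^c\mid\HH_z)\le2s$. Divide the circle into $36$ equal arcs. By Harris's inequality,
$$\prod_I\P\big(\A(z,t,I)^c\mid\HH_z\big)\le\P\big(\A(z,t)^c\mid\HH_z\big),$$
so on this event $z$ is $(t,I)$-promising for one of the arcs. Hence some arc has probability at least $\pi(r)/72$, and so do its images under the powers of the rotation in Definition~\ref{def:adm}. The midpoint of one of these images is within $60^\circ$ of $u$.
\end{proof}

For $y\in\RR^2$, let $\D(y,\rho)$ be the set of cells whose centres are within distance $\rho$ of $y$. The next lemma lets us move a cluster through the plane.

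\begin{lemma}\label{steer}
Let $|y-y'|\le\ell/8$ and $o\notin\D(y,6\ell)$. Consider a configuration that is Poisson in $\D(y,6\ell)$ and fixed outside it. Then
$$\P\big(o\lr\D(y,4\ell),\ o\nlr\D(y',4\ell)\big)\le\kappa.$$
\end{lemma}

\begin{proof}
We apply Theorem~\ref{compare} with $A=\D(y,4\ell)$, $T=\D(y',4\ell)$ and $W=\D(y,11\ell/2)$, after conditioning on the grains outside $W^+\subset\D(y,6\ell)$. We must check its hypothesis.

Take a route from $o$ to $A$, and traverse it backwards from the centre $z_0$ of its last cell. For $0\le i<2Jr$, let $z_i$ be the first cell centre at distance at least $6i$ from $z_0$. Consecutive centres on a route are at most $2$ apart, so
$$|z_i-z_j|\ge4|i-j|\qquad\text{and}\qquad|z_i-y|\le\rho:=4\ell+12Jr.$$
Let $I_i$ be the arc given by Lemma~\ref{promise} for $t=\ell$ and the direction from $z_i$ to $y$ (any direction, if $|z_i-y|=0$).

Suppose that $\A(z_i,\ell,I_i)$ occurs. The chain then lies in $W$. Its last centre $z'$ satisfies
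$$|z'-y|^2\le|z_i-y|^2-\tfrac23\ell\,|z_i-y|+(\ell+1)^2\le(\rho-\ell/6)^2.$$
Here the first inequality uses $\cos65^\circ>1/3$, and the second uses convexity in $|z_i-y|\in[0,\rho]$ and $(\ell+1)^2\le\rho\ell/3$. Since $12Jr+1\le\ell/24$, the last grain lies in $T$. It therefore suffices to show that, with probability greater than $1-\delta$, at least $M$ of the events $\A(z_i,\ell,I_i)$ occur.

For $0\le g<J$, let $X_g$ count the indices $i\in[2gr,2gr+r)$ for which $z_i$ is $(\ell,I_i)$-promising. The $X_g$ are independent, and $\E X_g\ge r\pi(r)/72$. If $|i-i'|=j\in[1,r)$, then $\A(z_i,j)$ and $\A(z_{i'},j)$ are independent. By \eqref{slow},
$$\E X_g^2\le r\pi(r)+2r\sum_{j=1}^{r-1}\pi(j)^2\le r\pi(r)+16\big(r\pi(r)\big)^2\le17\big(r\pi(r)\big)^2.$$
The Paley--Zygmund inequality gives $\P(X_g\ge r\pi(r)/144)\ge10^{-6}$.

On the other hand, consider the points counted by $X_0+\dots+X_{J-1}$ for which $\A(z_i,\ell,I_i)$ fails. Their expected number is at most $\sigma Jr\pi(r)$, so there are at most $r\pi(r)/288$ of them except with probability $288J\sigma$. By \eqref{constants}, with probability greater than $1-\delta$, at least $r\pi(r)/288\ge M$ of the events occur.
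\end{proof}

\subsection{Proof of Proposition~\ref{criterion}}

We compare with oriented percolation. As in~\cite{KN}, the quantity passed from one stage to the next is a conditional connection probability.

By Lemma~\ref{promise}, there is an arc $I$ of $10^\circ$ for which the origin is $(7\ell,I)$-promising with positive probability. Condition on an outcome of $\F_0:=\HH_0$ for which this holds, and let $o$ be the cell of a grain that covers the origin. Let $e$ be the unit vector at the midpoint of $I$, and let $e'$ be a perpendicular unit vector in the plane.

A \emph{node} is a pair $(n,i)$ of integers with $|i|\le n$ and $n+i$ even. Its successors are $(n+1,i\pm1)$. Put
$$y_{n,i}=(7+14n)\ell e+14i\ell e'.$$
Let $\Sigma_0$ be the set of cells whose centres have $e$-coordinate less than $14\ell$. For $n\ge1$, let $\Sigma_n$ be the set of those with $e$-coordinate in $[14n\ell,14(n+1)\ell)$. Write $\Sigma_{<n}$ for the union of the earlier slabs, and for $n\ge1$ let $\F_n$ be generated by the grains lying in $\Sigma_{<n}$. Let $U_{0,0}=\Sigma_0$. For $n\ge1$, let $U_{n,i}$ consist of the cells of $\Sigma_n$ whose centres have $e'$-coordinate within $21\ell$ of $14i\ell$. Define
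\begin{align*}
E_{n,i}&=\{o\lr\D(y_{n,i},4\ell)\text{ in }\Sigma_{<n}\cup U_{n,i}\},\\
E_{n,i}^\pm&=\{o\lr\D(y_{n+1,i\pm1},4\ell)\text{ in }\Sigma_{<n}\cup U_{n,i}\cup U_{n+1,i\pm1}\}.
\end{align*}

The segment from $y_{n,i}$ to $y_{n+1,i\pm1}$ can be cut into $160$ pieces of length at most $\ell/8$. For each $y$ on it, $\D(y,6\ell)$ is contained in $U_{n,i}\cup U_{n+1,i\pm1}$, does not contain $o$, and has not been revealed by $\F_n$. Applying Lemma~\ref{steer} to each piece, in the configuration restricted as in $E^\pm_{n,i}$, we get
\begin{equation}\label{move}
\P\big(E_{n,i}\setminus E_{n,i}^\pm\mid\F_n\big)\le160\kappa.
\end{equation}

Call $(n,i)$ \emph{ready} if $\P(E_{n,i}\mid\F_n)\ge1-\beta$. The node $(0,0)$ is ready, since $\A(0,7\ell,I)$ implies $E_{0,0}$ and $\sigma\le\beta$. Call $(n,i)$ \emph{good} if $E_{n,i}$ occurs and $\P(E_{n,i}^\pm\mid\F_{n+1})\ge1-\beta$ for both signs. The successors of a good node are ready, because $E_{n,i}^\pm\subset E_{n+1,i\pm1}$. Call a node \emph{bad} if it is ready but not good.

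The event $E_{n,i}$ is $\F_{n+1}$-measurable. By \eqref{move} and Markov's inequality,
$$\P\big((n,i)\text{ is bad}\mid\F_n\big)\le\beta+320\kappa/\beta=2\beta.$$
Given $\F_n$, whether $(n,i)$ is bad depends only on the grains in $U_{n,i}$, and these sets are disjoint for $|i-i'|\ge4$. Conditioning on one slab after another, we find that any $m$ given nodes are all bad with probability at most $(2\beta)^{m/2}$.

This is the bound required by the contour argument for oriented percolation~\cite[Section~10]{Durrett}. Namely, if every oriented path from $(0,0)$ meets a bad node, then there is a contour of some length $m\ge4$, one of at most $3^m$, along which at least $m/8$ specified nodes are bad. Fix $\beta$ so that
$$\sum_{m\ge4}3^m(2\beta)^{m/16}<1.$$
Then, with positive probability, some infinite oriented path from $(0,0)$ has no bad node. By induction all its nodes are ready and good, so $o$ meets an infinite cluster.\qed

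\section{Proof of Theorem~\ref{main}}\label{sec:main}

\subsection{The one-arm bound}

We first check that percolation is visible in the projection.

\begin{lemma}\label{width}
Almost surely, every infinite cluster has infinite width.
\end{lemma}

\begin{proof}
Divide the cells into layers according to their first coordinate. An infinite cluster of finite width has a last layer $j$ in which it has infinitely many grains. Deleting its finitely many grains in later layers splits it into finitely many clusters of the configuration in layers up to $j$. One of these occupies infinitely many cells of layer $j$. But layer $j+1$ is independent of the earlier layers, so each such cluster almost surely meets infinitely many grains of layer $j+1$. This contradicts the choice of $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{arm}]
Suppose first that the model percolates at $\lambda_c$, and take $s$, $K$ and $r_0$ from Proposition~\ref{criterion}. By Lemma~\ref{width}, $\pi_{\lambda_c}(t)$ has a positive limit. So for some large $r\ge r_0$, the inequalities \eqref{slow} hold at $\lambda_c$ with $s/2$ in place of $s$ and $3/2$ in place of $2$.

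For fixed $t$, the function $\lambda\mapsto\pi_\lambda(t)$ is increasing. It is also left-continuous, being an increasing limit of probabilities of events in bounded regions. Hence $r$ is $(s,K)$-slow at some $\lambda\in[\lambda_c/2,\lambda_c)$. The model then percolates at this $\lambda$, which is impossible.

Thus there is no percolation at $\lambda_c$, and Proposition~\ref{criterion} holds with absolute constants $s$ and $K$. It follows that no $r\ge r_0$ is $(s,K)$-slow at $\lambda_c$. Define $\alpha$ by $K^{-\alpha}=1-s$, and note that $\alpha\le1/4$.

Write $\pi=\pi_{\lambda_c}$, and suppose that $b_j=K^{j\alpha}\pi(K^j)$ is unbounded. Then there are arbitrarily large $j$ with $b_{j+1}\ge\max_{i\le j}b_i$. For $r=K^j$ this gives $\pi(Kr)\ge(1-s)\pi(r)$. Moreover, if $K^i\le t<K^{i+1}$ and $t\le r$, then
$$\pi(t)\le\pi(K^i)\le K^{(j+1-i)\alpha}\pi(Kr)\le(1-s)^{-2}(r/t)^\alpha\pi(r)\le2(r/t)^{1/4}\pi(r).$$
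So $r$ is slow, a contradiction. Hence $(b_j)$ is bounded, and the theorem follows by monotonicity.
\end{proof}

\subsection{Noise sensitivity}

We use the following standard facts~\cite[Chapters~18 and~20]{LP}. A square-integrable $F$ with mean zero has an orthogonal chaos expansion $F=\sum_{k\ge1}F_k$, and
\begin{equation}\label{mehler}
\Cov\big(F(\eta),F(\eta^\eps)\big)=\sum_{k\ge1}(1-\eps)^k\|F_k\|^2.
\end{equation}
If $\mathsf D^k$ denotes the $k$th iterated add-one difference, then $\|F_k\|^2=\frac1{k!}\int(\E\,\mathsf D^kF)^2$, where the integral is against the $k$th power of the intensity measure. Finally, $\mathsf D^kF_k=\E\,\mathsf D^kF$ is a deterministic symmetric function, which we denote by $\varphi_k$.

\begin{proof}[Proof of Proposition~\ref{reveal}]
We may assume that $\E F=0$. For $\xi\in[0,N)$, let $\Pi_\xi$ be the union of the hyperplanes $\{z_1\in\xi+N\ZZ\}$, and let $\C_\xi$ be the set of grains joined to $\Pi_\xi$. Every cluster of width at least $N$ meets $\Pi_\xi$, so $F$ is a function of $\C_\xi$. Let $Z_\xi$ be the set of possible grains that meet $\Pi_\xi$ or a grain of $\C_\xi$.

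Fix a possible grain $x$ whose centre is at distance $t\ge3$ from $\Pi_\xi$. If $x\in Z_\xi$, then $\A(z,t-2)$ occurs for one of the boundedly many cell centres $z$ within Euclidean distance $3/2$ of the centre of $x$. Therefore
$$\frac1N\int_0^N\P(x\in Z_\xi)\,d\xi\le\zeta:=\frac CN\int_0^N\pi_\lambda(t)\,dt.$$

Define $\C_{\xi,j}$ and $Z_{\xi,j}\subset Z_\xi$ in the same way, using only grains with centres in $B(0,j)$. Given $\C_{\xi,j}$, the process outside $Z_{\xi,j}$ is Poisson. Applying the chaos expansion conditionally, and keeping only its $k$th term, we get
$$\Var\big(F_k\mid\C_{\xi,j}\big)\ge\frac1{k!}\int_{(Z_{\xi,j}^c)^k}\varphi_k^2.$$
Take expectations and subtract from $\|F_k\|^2$. By the union bound and the symmetry of $\varphi_k$,
$$\big\|\E[F_k\mid\C_{\xi,j}]\big\|^2\le\frac k{k!}\int\varphi_k(x_1,\dots,x_k)^2\,\P(x_1\in Z_\xi).$$
By martingale convergence, the same bound holds with $\C_\xi$ in place of $\C_{\xi,j}$. Since $F$ is a function of $\C_\xi$,
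$$\|F_k\|^4=\E[FF_k]^2\le\|F\|^2\,\big\|\E[F_k\mid\C_\xi]\big\|^2.$$
Averaging over $\xi$ gives $\|F_k\|^2\le k\zeta\|F\|^2$. The proposition follows from \eqref{mehler}, as $\sum_kk(1-\eps)^k\le\eps^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $\lambda\le\lambda_c$ we have $\pi_\lambda\le\pi_{\lambda_c}$, so Theorem~\ref{arm} gives $\int_0^N\pi_\lambda\le CN^{1-\alpha}$. Now apply Proposition~\ref{reveal}.
\end{proof}

To see that Theorem~\ref{main} fails for every $\lambda>\lambda_c$, consider the indicator that the origin is covered by a grain of $\LL_N$. By Lemma~\ref{width}, it converges in $L^2$ to a non-constant function as $N\to\infty$. By \eqref{mehler}, this limit has a positive covariance for every $\eps<1$.

\section{Open problems}\label{sec:open}

Theorem~\ref{main} falls short of the best conceivable statement in two respects.

\subsection{More general grains}

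The symmetry in Definition~\ref{def:adm} is used only in Lemma~\ref{promise}. The inner ball is used to ensure that grains lying in the same or touching cells meet, so that a grain touches boundedly many branches. We have not been able to remove either assumption. The shape conjecture of~\cite{ABGM} is therefore settled here only for admissible shapes, although in a stronger form.

\begin{conj}
Theorem~\ref{main} holds for every law of uniformly bounded connected grains with $\lambda_c<\infty$.
\end{conj}

\subsection{The sharp threshold}

Our proof gives no useful numerical value for $\alpha$. For planar crossings the exponent is expected to be $3/4$, as on the triangular lattice~\cite{GPS}. In general, one expects the noise threshold to match the critical window.

\begin{prob}
Consider the Gilbert model in dimension $d$, at intensities where the crossing probability is bounded away from $0$ and $1$. Show that $f_N$ is sensitive to noise $\eps_N$ if and only if $\eps_N$ is much larger than the length of the interval of intensities over which the crossing probability rises from $1/4$ to $3/4$.
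\end{prob}

\begin{thebibliography}{99}

\bibitem{ABGM} D.~Ahlberg, E.~Broman, S.~Griffiths and R.~Morris, Noise sensitivity in continuum percolation, \emph{Israel J. Math.}, \textbf{201} (2014), 847--899.

\bibitem{ATT} D.~Ahlberg, V.~Tassion and A.~Teixeira, Sharpness of the phase transition for continuum percolation in $\RR^2$, \emph{Probab. Theory Related Fields}, \textbf{172} (2018), 525--581.

\bibitem{BKS} I.~Benjamini, G.~Kalai and O.~Schramm, Noise sensitivity of Boolean functions and applications to percolation, \emph{Publ. Math. IH\'ES}, \textbf{90} (1999), 5--43.

\bibitem{BPY} C.~Bhattacharjee, G.~Peccati and D.~Yogeshwaran, Spectra of Poisson functionals and applications in continuum percolation, arXiv:2407.13502.

\bibitem{DM} V.~Dewan and S.~Muirhead, Upper bounds on the one-arm exponent for dependent percolation models, \emph{Probab. Theory Related Fields}, \textbf{185} (2023), 41--88.

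\bibitem{Durrett} R.~Durrett, Oriented percolation in two dimensions, \emph{Ann. Probab.}, \textbf{12} (1984), 999--1040.

\bibitem{Feng} Y.~Feng, Polynomial decay of the one-arm probability for critical percolation in dimensions three and higher, arXiv:2612.24674.

\bibitem{GPS} C.~Garban, G.~Pete and O.~Schramm, The Fourier spectrum of critical percolation, \emph{Acta Math.}, \textbf{205} (2010), 19--104.

\bibitem{KN} G.~Kozma and S.~Nitzan, A reduction of the $\theta(p_c)=0$ problem to a conjectured inequality, arXiv:2401.12397.

\bibitem{LPY} G.~Last, G.~Peccati and D.~Yogeshwaran, Phase transitions and noise sensitivity on the Poisson space via stopping sets and decision trees, \emph{Random Structures Algorithms}, \textbf{63} (2023), 457--511.

\bibitem{LP} G.~Last and M.~Penrose, Lectures on the Poisson Process, Cambridge University Press, 2017.

\bibitem{Leder} J.~Leder, $\theta(p_c)=0$ for Bernoulli bond percolation on $\ZZ^d$ in all dimensions $d\ge2$, Lean~4 formalization, 2026.

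\bibitem{OpenAI} OpenAI, Critical bond and site percolation on the cubic lattice, preprint, github.com/openai/math, 2026.

\bibitem{SS} O.~Schramm and J.~Steif, Quantitative noise sensitivity and exceptional times for percolation, \emph{Ann. Math.}, \textbf{171} (2010), 619--672.

\bibitem{WY} W.~Wu and S.~Yang, A new proof for $\theta(p_c)=0$, arXiv:2612.32129.

\end{thebibliography}
\end{document}
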